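\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{introlemma}{Lemma \ref{lem:main}}
\newtheorem*{introtheorem}{Theorem \ref{thm:main}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}

\title[Fibering strongly quasipositive braid closures]{One formula fibers almost all strongly quasipositive braid closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Banfield's theorem that a braid has fibered closure if the exponent of $\delta$ in its dual Garside normal form is positive. We exhibit an angle function on the punctured plane which no band generator decreases and which $\delta$ increases by a full turn. Interpolating between its initial and final values gives the fibration. The proof needs no sutured manifolds, plumbing or genus bounds.
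\end{abstract}

\maketitle

\section{Introduction}

A braid is strongly quasipositive, or BKL-positive, if it is a product of the band generators $a_{i,j}$ of Birman, Ko and Lee \cite{BKL}. The closure of such a braid need not be fibered. Banfield \cite{Ban} discovered that one occurrence of the dual Garside element $\delta=\sigma_{n-1}\cdots\sigma_1$ is enough to make it so, and hence that long random words almost always have fibered closure. The resulting links coincide with Rudolph's $\mathcal T$-positive links \cite{Ban,Rud01}; see Bode and Tru\"ol \cite{BT} for a recent study.

We know of three earlier proofs. Banfield's induction removes one band at a time from a Seifert surface. The induction itself is short, and it rests on Gabai's theory of product decompositions \cite{Gab}, on the minimality of the genus of quasipositive surfaces, and on the fact that every band generator divides $\delta$. A second argument in \cite[Section 5]{Ban}, related to work of Rudolph \cite{Rud01}, isotopes the surface to a plumbing of Hopf bands, to which Stallings' plumbing theorem \cite{Sta} applies. Finally, Bode \cite{Bod} uses loops of polynomials and Rampichini diagrams to prove the stronger result that these links are real algebraic.

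We will write the fibration down directly, for the whole braid at once.

\begin{introlemma}
For every BKL-positive braid $P$, the closure of $\delta P$ is fibered.
\end{introlemma}

The fibration is given by \eqref{eq:formula}, and the reason it has no critical points is that $1+\lambda'u>0$ when $\lambda'$ and $u$ are non-negative. Besides the standard picture of $a_{i,j}$ and $\delta$, recalled in Section \ref{sec:braids}, the only result we use is that a submersion from a compact manifold to the circle is a fiber bundle. The main theorem of \cite{Ban} follows at once.

\begin{introtheorem}[Banfield]
If the exponent of $\delta$ in the dual Garside normal form of $\beta\in B_n$ is positive, then the closure $\hat\beta$ is fibered.
\end{introtheorem}

The idea closest to ours is the wall crossing labeling of Ito and Wiest \cite[Section 3]{IW}, introduced to study the Lawrence--Krammer--Bigelow representation. They count the crossings of a curve diagram with walls running outward from the punctures, and observe that BKL-positive braids create no negative labels, while $\delta$ raises all labels by one. Lemma \ref{lem:monotone} is a smooth, pointwise counterpart of the first observation. Looking for a circle-valued function that increases along a flow is the classical method of Schwartzman \cite{Sch} and Fried \cite{Fri}. Other explicit fibrations are due to Rudolph \cite{Rud83} for positive braids and to Miller \cite{Mil} for homogeneous braids.

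\section{The dual Garside element as a rotation}
\label{sec:braids}

We measure angles in full turns, so $\arg$ takes values in $\T=\mathbb R/\mathbb Z$. Let $\mu\subset\C$ be the set of $n$-th roots of unity $p_j=e^{2\pi\ii j/n}$, and regard $B_n$ as the fundamental group of the space of $n$-point subsets of $\C$, based at $\mu$.

A smooth isotopy $(g_t)_{0\le t\le1}$ of $\C$ with $g_0=\mathrm{id}$ and $g_1(\mu)=\mu$ \textbf{traces} the braid $t\mapsto g_t(\mu)$. If $g_t$ and $\tilde g_t$ trace $\beta$ and $\tilde\beta$, then $\tilde g_t\circ g_t$ traces $\beta\tilde\beta$. We use the usual circular model for the dual Garside structure.

\begin{fact}[\cite{BKL,BDM}; see also {\cite[Section 3]{IW}}]
\label{fact:model}
The band generator $a_{i,j}$ is the counterclockwise half twist about any embedded arc joining $p_i$ to $p_j$ through the open unit disk. The element $\delta=a_{n,n-1}\cdots a_{2,1}$ is traced by the rotations
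\[
\rho_t(z)=e^{2\pi\ii t/n}z,\qquad 0\le t\le 1.
\]
\end{fact}

The first sentence may be taken as the definition of $a_{i,j}$. For the second, note that during $a_{n,n-1}\cdots a_{2,1}$ the points $p_1,\dots,p_{n-1}$ each advance one step. The remaining point travels from $p_n$ to $p_1$ on the inner side of all the others, so its path can be pulled across the disk to a single step as well. The opposite crossing convention replaces each link by its mirror image, which does not affect fiberedness.

The \textbf{dual Garside normal form} \cite[Theorem 3.10]{BKL} of a braid is a distinguished expression $\delta^kA_1\cdots A_m$ with $k\in\mathbb Z$ and every $A_j$ BKL-positive. Its other properties play no role here.

\section{Detecting fibered braids with an angle function}
\label{sec:angle}

An oriented link $L\subset S^3$ is \textbf{fibered} if its compact exterior $M=S^3\setminus\nu(L)$ is a bundle over the circle whose fibers are Seifert surfaces for $L$.

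\begin{fact}[Ehresmann's theorem \cite{Ehr}, for link exteriors]
\label{fact:ehresmann}
Let $\Theta\colon M\to\T$ be smooth and have degree one on each oriented meridian of $L$. If neither $\Theta$ nor $\Theta|_{\partial M}$ has a critical point, then $L$ is fibered.
\end{fact}

Indeed, a partition of unity gives a vector field $V$ tangent to $\partial M$ with $d\Theta(V)=1$, and its flow locally trivializes $\Theta$. By the degree condition, each fiber meets each boundary torus in a single longitude, oriented like $L$.

We will build $\Theta$ from a function on the plane. Fix a smooth map $\psi\colon\T\to\T$ of degree one with $\psi'\ge0$ and $\psi=0$ on $[\frac14,\frac34]$. Choose a smooth map $f\colon\C\setminus\{1\}\to\T$ with
\[
f(z)=\psi(\arg(z-1))\quad\text{for }|z|\le2,
\qquad
f(z)=\arg z\quad\text{for }|z|\ge3.
\]
This is possible because both expressions have degree one on the circles in between. Note that
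\begin{equation}
\label{eq:vanish}
f(z)=0\quad\text{if $|z|\le 2$ and $\operatorname{Re}z<1$.}
\end{equation}
The \textbf{angle function} is
\[
\theta\colon\C\setminus\mu\to\T,\qquad \theta(z)=\sum_{p\in\mu}f(z/p).
\]
One can think of it as $\arg(z^n-1)$ with all of its variation pushed out of the unit disk. It has degree one around each point of $\mu$, and for some constant $c$ it satisfies
\begin{equation}
\label{eq:theta}
\theta\circ\rho_1=\theta,
\qquad
\theta(z)=n\arg z+c\quad\text{for }|z|\ge3.
\end{equation}

\begin{lemma}[Monotonicity]
\label{lem:monotone}
Every BKL-positive braid is traced by an isotopy $g_t$ supported in $\{|z|\le2\}$, such that $g_1$ is an isometry near each point of $\mu$ and
\[
\theta\circ g_1=\theta+u \pmod 1
\]
for a smooth function $u\colon\C\setminus\mu\to[0,\infty)$ which vanishes for $|z|\ge2$.
\end{lemma}

\begin{proof}
If $(g_t,u)$ and $(\tilde g_t,\tilde u)$ work for two braids, then $(\tilde g_t\circ g_t,\ u+\tilde u\circ g_1)$ works for their product. So it suffices to treat the band generator exchanging two points $p,q\in\mu$.

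Join $q$ to $p$ through the open unit disk by a smooth embedded arc $\gamma\colon[-1,1]\to\C$ with radial ends: $\gamma(x)=-qx$ near $-1$ and $\gamma(x)=px$ near $1$. Extending $\gamma$ slightly by these formulas and setting $z=\gamma(x)+\ii y\gamma'(x)$ defines an oriented coordinate $w=x+\ii y$ near the arc. We have $w=z/p$ near $p$ and $w=-z/q$ near $q$. Hence, on a small neighborhood $U$ of the arc,
\begin{equation}
\label{eq:even}
\theta=f(w)+f(-w)=\psi(\arg(w-1))+\psi(\arg(-w-1)).
\end{equation}
Indeed, by \eqref{eq:vanish} both sides vanish near the interior points of the arc, equal $f(z/p)$ near $p$, and equal $f(z/q)$ near $q$. We take $U\subset\{|z|<2\}$ and $U\cap\mu=\{p,q\}$.

Use elliptical polar coordinates $w=r(\cos2\pi s+\ii\varepsilon\sin2\pi s)$, with $\varepsilon>0$ so small that $E=\{r\le1+2\varepsilon\}$ lies in $U$. For fixed $r>1$, the point $w$ runs counterclockwise around a convex curve enclosing $\pm1$, so both arguments in \eqref{eq:even} increase with $s$ and make one full turn. Thus $\partial_s\theta\ge0$, and its integral over the ellipse is $2$. Since \eqref{eq:even} is even in $w$, its integral over any half $[s,s+\frac12]$ of the ellipse is $1$.

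Choose a smooth function $\varphi(r)\ge0$ which equals $\frac12$ for $r\le1+\varepsilon$ and $0$ near $r=1+2\varepsilon$. The half twist about $\gamma$ is traced by
\[
g_t(r,s)=(r,\ s+t\varphi(r)),
\]
extended by the identity outside $E$. On the annulus $1<r\le 1+2\varepsilon$ put
\[
u(r,s)=\int_s^{s+\varphi(r)}(\partial_s\theta)(r,\sigma)\,d\sigma\ \ge\ 0,
\]
so that $\theta\circ g_1=\theta+u$ there. This function is $0$ near the outer edge of the annulus and $1$ near the inner edge. Extend it by $0$ outside and by $1$ inside. The equation still holds modulo $1$, because $g_1$ is the identity outside and is the symmetry $w\mapsto-w$ of $\theta$ inside. Finally, $g_1$ is multiplication by $q/p$ near $p$, by $p/q$ near $q$, and by $1$ near the other points of $\mu$.
\end{proof}

\section{Fibering strongly quasipositive braid closures}
\label{sec:main}

\begin{lemma}
\label{lem:main}
For every BKL-positive braid $P$, the closure of $\delta P$ is fibered.
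\end{lemma}

\begin{proof}
View $S^3$ as the unit sphere in $\C^2$, with braid axis $\{z_2=0\}$. Identify the complement of the axis with $\C\times\T$ by $(z_1,z_2)\mapsto(z_1/|z_2|,\arg z_2)$.

Take $g_t$ and $u$ for $P$ from Lemma \ref{lem:monotone}. Let $\lambda\colon[0,1]\to[0,1]$ be smooth and non-decreasing, equal to $0$ near $0$ and to $1$ near $1$. By Fact \ref{fact:model}, the isotopy $h_t=\rho_t\circ g_{\lambda(t)}$ traces $P\delta$, which is conjugate to $\delta P$. So the link in question is
\[
L=\{(h_t(p),t): p\in\mu,\ 0\le t\le1\}.
\]
For $z\in\C\setminus\mu$ and $0\le t\le1$, define
\begin{equation}
\label{eq:formula}
\boxed{\ \Theta(h_t(z),t)=\theta(z)+t+\lambda(t)\,u(z)\ \in\ \T.\ }
\end{equation}

We first check that $\Theta$ is a smooth function on $S^3\setminus L$. If $\lambda(t)=0$, or $\lambda(t)=1$, or $|z|\ge2$, then $\theta(z)+\lambda(t)u(z)=\theta(g_{\lambda(t)}(z))$. Consequently
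\[
\Theta(\zeta,t)=\theta(\rho_t^{-1}(\zeta))+t
\qquad\text{if $t$ is near $0$ or $1$, or if $|\zeta|\ge2$.}
\]
By \eqref{eq:theta}, the right-hand side is $1$-periodic in $t$, so $\Theta$ closes up smoothly. Also by \eqref{eq:theta}, it equals $n\arg\zeta+c=n\arg z_1+c$ for $|\zeta|\ge3$. So $\Theta$ extends smoothly over the axis and has no critical points there.

Now let $N$ be the union of open round disks of a small common radius about the points of $\mu$. Since $h_1$ is an isometry near each of these points, $h_1(N)=N$. Thus $N$ sweeps out a tubular neighborhood $\nu(L)$ under $h_t$. The curves $t\mapsto(h_t(z),t)$ with $z\notin N$ fill the exterior $M$ minus the axis, and those with $z\in\partial N$ fill $\partial M$. Along each of them,
\[
\frac{d}{dt}\,\Theta(h_t(z),t)=1+\lambda'(t)\,u(z)\ \ge\ 1.
\]
Hence neither $\Theta|_M$ nor $\Theta|_{\partial M}$ has a critical point. The circles of $\partial N\times\{0\}$ include a meridian of each component of $L$, and on them $\Theta=\theta$ has degree one. By Fact \ref{fact:ehresmann}, $L$ is fibered.
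\end{proof}

\begin{theorem}[Banfield]
\label{thm:main}
If the exponent of $\delta$ in the dual Garside normal form of $\beta\in B_n$ is positive, then the closure $\hat\beta$ is fibered.
\end{theorem}

\begin{proof}
If $\beta=\delta^kA_1\cdots A_m$ with $k\ge1$, then $P=\delta^{k-1}A_1\cdots A_m$ is BKL-positive and $\beta=\delta P$. Lemma \ref{lem:main} applies.
\end{proof}

As in \cite{Ban}, the words ``almost all'' refer to long random words on a fixed number $n\ge2$ of strands. Choose $\ell$ band generators independently and uniformly, and cut the word into blocks of $n-1$ letters. If some block spells $\delta$, then the braid is conjugate to one of the form $\delta P$. Its closure is therefore fibered with probability at least
\[
1-\Bigl(1-\tbinom n2^{1-n}\Bigr)^{\lfloor \ell/(n-1)\rfloor},
\]
which tends to $1$ as $\ell\to\infty$.

\end{document}
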